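\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref, a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Orthonormal divergence-free framings via high-frequency waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed Riemannian manifold of dimension at least four every framing is homotopic to a smooth orthonormal framing by divergence-free vector fields. This settles in all higher dimensions a question which Bryant asked for three-manifolds. More generally, in these dimensions the Laplacian is a sum of $N$ squares of divergence-free vector fields as soon as $N$ vector fields span the tangent bundle. On a closed orientable three-manifold four squares always suffice, while the approximation theorem behind these results fails for three.
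\end{abstract}

\maketitle

Preserving a volume form is no constraint on the homotopy class of a framing.
\begin{thm}[\cite{Gro}, Section 2.4.3]\label{gromov}
On a closed Riemannian manifold $M$ of dimension $n\geq3$, every $N$-tuple of vector fields spanning $TM$ is homotopic, through spanning tuples, to a tuple of divergence-free vector fields.
\end{thm}

This statement uses only the volume of the metric. In dimension three, Lin \cite{Lin} brought in the conformal class as well: from Dirac eigenspinors he obtained divergence-free framings whose vectors are orthogonal and of equal length. The problem involving the whole metric is the following.

\begin{question}
Which closed parallelizable Riemannian manifolds carry a smooth orthonormal framing by divergence-free vector fields?
\end{question}

For $n=3$ this is due to Bryant \cite[Remark 3]{Bry}, who met these framings on hypersurfaces of hyperk\"ahler manifolds. In any dimension they are exactly the ways of writing the Laplacian as $X_1^2+\dots+X_n^2$, and in this form they were studied by Paus \cite{Pau}. Both authors obtain local solutions for real-analytic metrics from the Cartan--K\"ahler theorem (Paus for all $n\geq3$), whereas a surface carries a solution only if it is flat. Our main result is that above dimension three the global problem has no obstruction.

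\begin{thm}\label{main}
On a closed Riemannian manifold of dimension $n\geq4$, every framing is homotopic to a smooth orthonormal framing by divergence-free vector fields.
\end{thm}

There is a version for manifolds which are not parallelizable. We call $X=(X_1,\dots,X_N)$ a \textit{Parseval frame} if $\sum_a\langle X_a,v\rangle^2=|v|^2$ for all tangent vectors $v$; for $N=n$ this is an orthonormal framing. We say that we are in the \textit{flexible range} if either $N\geq n\geq4$, or $(n,N)=(3,4)$ and $M$ is orientable.

\begin{thm}\label{parseval}
Let $M$ be a closed Riemannian $n$-manifold. In the flexible range, every $N$-tuple of vector fields spanning $TM$ is homotopic, through spanning tuples, to a smooth divergence-free Parseval frame.
\end{thm}

Such a frame satisfies $\sum_aX_a^2f=\dv\left(\sum_a(X_af)X_a\right)=\Delta f$. Conversely, vector fields whose squares add up to $\Delta$ must span $TM$. Hence \textit{for $n\geq4$ the least number of squares needed to write the Laplacian is independent of the metric, and equals the least number of vector fields spanning $TM$}. For instance it is $5$ for every metric on $S^4$, and $7$ for every metric on $S^7$. By comparison, the classical representation coming from Nash's embedding theorem \cite{Nas2} uses a number of squares quadratic in $n$, and its vector fields are not divergence-free. On a closed orientable three-manifold we obtain four squares; we will see that $X_4$ can be taken arbitrarily $C^0$-small, with $(X_1,X_2,X_3)$ in any homotopy class of framings.

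We do not settle the existence problem in Bryant's original case $n=N=3$. We do show that the flexibility on which our proof rests ends exactly there.

\begin{thm}\label{approx}
In the flexible range, every continuous Parseval frame which is divergence-free in the sense of distributions is a uniform limit of smooth divergence-free Parseval frames. For $n=N=3$ this is false on the flat torus.
\end{thm}

Nash's corrugations \cite{Nas1} readily give continuous solutions, and the difficulty is smoothness: for $n=N=4$ we have four equations in six unknowns, and we know of no right inverse of the linearization to feed into an implicit function theorem. Instead we solve the linearized equation only at high frequency, and cancel the error by the mean of the quadratic term. We prove that this iteration converges in $C^\infty$ under an open condition on the $1$-jet, and then build approximate solutions which satisfy the condition uniformly.

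Several ingredients come from the theory of isometric immersions. Besides corrugations, we use Nash's smoothing \cite{Nas2} and K\"all\'en's method of absorbing errors into the amplitudes \cite{Kal}; high-frequency expansions of arbitrary finite order appear for instance in \cite{Ina}. The closest analogue of our results is the recent theorem that closed surfaces have smooth isometric immersions in $\R^4$ \cite{OAI}, which for orientable surfaces gives, by rotating gradients, divergence-free Parseval frames with $(n,N)=(2,4)$. We do not rely on it.

\subsection*{Preliminaries on corrugations.}
Everything is smooth unless stated otherwise, and the metric $g$ identifies vectors and covectors. We view an $N$-tuple as a bundle map $X:\R^N\to TM$, so that $\dv X$ and $\xi(X)$, for a covector $\xi$, take values in $\R^N$. We set
\begin{equation*}
Q(X)=XX^T=\sum_aX_a\otimes X_a,\qquad Q(X,W)=XW^T+WX^T.
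\end{equation*}
Thus $X$ is Parseval if and only if $Q(X)=I$. For a two-tensor $\beta$ we write $(\dv\beta)^i=\nabla_j\beta^{ij}$ and $(\beta\xi)^i=\beta^{ij}\xi_j$. If $\beta$ is skew and $\xi$ is closed, then
\begin{equation}\label{skew}
\dv\dv\beta=0,\qquad \dv(\beta\xi)=-\xi(\dv\beta).
\end{equation}
An $N$-tuple of skew tensors will be called a \textit{potential}. If $\xi\neq0$ and $\xi(v)=0$, then $B_\xi(v)=|\xi|^{-2}(v\otimes\xi-\xi\otimes v)$ satisfies $B_\xi(v)\xi=v$.

Theorem \ref{gromov} is usually stated for $N=n$. For every $N$ it is an instance of the $h$-principle for open ample relations \cite[Theorem 18.4.1]{EM}, applied to the condition that $\dv\beta$ spans. Indeed, along a principal subspace $\dv\beta$ ranges over the tuples $X$ with a given value of $\xi(X)$. If this value is zero, none of them spans. Otherwise the condition is that an $(n-1)\times(N-1)$ block has rank $n-1$, which is ample for $n\geq3$.

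Let $\phi=(\phi_1,\dots,\phi_r)$ be functions, and put $\xi_k=k\cdot d\phi$ for $k\in\mathbb{Z}^r$. Let $w(x,\theta)=\sum_{k\neq0}w_k(x)e^{ik\cdot\theta}$ be a real finite sum of tuples, with $\xi_k\neq0$ and $\xi_k(w_k)=0$ on the support of $w_k$. Its \textit{corrugation} at frequency $\lambda$ is the divergence-free tuple
\begin{equation}\label{corr}
\dv\sum_k\frac{e^{i\lambda k\cdot\phi}}{i\lambda}B_{\xi_k}(w_k)=w(x,\lambda\phi)+\lambda^{-1}w'(x,\lambda\phi),
\end{equation}
where $w'$ is a finite Fourier sum independent of $\lambda$. The next lemma is the argument of \cite{Nas1} in our setting.

\begin{lemma}\label{nash}
Given $N\geq n\geq3$ and $\kappa>1$, there are $\eps_0,C>0$ with the following property. Let $G$ be a symmetric tensor with $\kappa^{-1}\leq G\leq\kappa$, and let $X$ be divergence-free with $|Q(X)-G|\leq\eps\leq\eps_0$. Then there is a uniformly convergent sequence $X^i=s_iX+\dv\beta_i$, with constants $0<s_i\leq1$ and potentials $\beta_i$, such that $|X^i-X|\leq C\sqrt\eps$ and $Q(X^i)\to G$ uniformly.
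\end{lemma}
\begin{proof}
By iteration, it suffices to reduce the error to $O(\eps^{3/2})$ while moving $X$ by $O(\sqrt\eps)$. In this proof we use the inner product on $TM$ for which $G=I$, keeping the volume fixed.

As $n\geq3$, the orthogonal projections onto two-planes span the symmetric matrices, and $I$ is interior to the cone they generate. Fix finitely many planes with this property, extend them as constant plane fields in small charts, and use a partition of unity $\sum\chi^2=1$ of multiplicity at most $n+1$. We find $c=c(n)>0$ such that each tensor $h$ with $|h-I|\leq c$ is a sum $\sum_j\alpha_j^2\Pi_j$. Here $\Pi_j$ is the projection onto a plane field tangent to the level sets of a local coordinate $\phi_j$, and the number of supports containing any one point is bounded in terms of $n$. After multiplying $X$ by $\sqrt{1-\eps/c}$ we therefore have
\begin{equation*}
I-Q(X)=\sum_j\alpha_j^2\Pi_j,\qquad\alpha_j=O(\sqrt\eps).
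\end{equation*}

We treat the terms one at a time. Let $\gamma(x,\theta)$ be the rotation of the $j$-th plane by the angle $\sqrt2\alpha_j\cos\theta$. Its mean in $\theta$ is $\bar\gamma=I-\frac12\alpha_j^2\Pi_j+O(\eps^2)$. The tuple $(\gamma\bar\gamma^{-1}-I)X$ has mean zero and is annihilated by $d\phi_j$. Adding the corrugation of a long partial sum of its Fourier series, we replace $X$ by a tuple arbitrarily close to $\gamma(x,\lambda\phi_j)\bar\gamma^{-1}X$. Because $Q(X)=I+O(\eps)$, this changes $Q(X)$ by $\alpha_j^2\Pi_j+O(\eps^{3/2})$ and $X$ by $O(\sqrt\eps)$. Nothing changes off the support of $\alpha_j$.
\end{proof}

\subsection*{Waves and flexible jets.}
By a \textit{jet} we mean the value $(X,\nabla X)$ at one point of the $1$-jet of a spanning tuple. Given a jet and a covector $\xi\neq0$, define
\begin{equation*}
\fp(\xi)=\{w:\ \xi(w)=0,\ Q(X,w)=0\},\qquad \ell_\xi(w)=\sum_a\xi(\nabla_{w_a}X_a).
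\end{equation*}
We call $\xi$ \textit{characteristic} if $\ell_\xi$ vanishes on $\fp(\xi)$. A \textit{wave} is a pair $(\xi,w)$ with $\xi$ non-characteristic, $w\in\fp(\xi)$ and $\ell_\xi(w)=0$. The jet is \textit{flexible} if $I$ lies in the interior of the convex cone generated by the tensors $Q(w)$ of its waves. These notions are invariant under $\mathrm{O}(n)\times\mathrm{O}(N)$, and we compare jets at different points modulo this group.

Call a jet a \textit{solution jet} if $Q(X)=I$, $Q(X,\nabla_vX)=0$ for all $v$, and $\dv X=0$. After a rotation of $\R^N$, the map $X$ is then the projection $p:\R^N\to\R^n$, and $\nabla_{e_j}X=p\,\Omega^j$ with $\Omega^j\in\mathfrak{so}(N)$. We identify $\mathfrak{so}(N)$ with $\Lambda^2\R^N$ by $(u\wedge v)\xi=\langle u,\xi\rangle v-\langle v,\xi\rangle u$. Then $\fp(\xi)$ consists of the $p\,\Xi$ with $\Xi\in\Lambda^2\xi^\perp$, and $\ell_\xi(p\,\Xi)$ is, up to a constant factor, the inner product of $\Xi$ with
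\begin{equation*}
T(\xi)=\sum_{j=1}^ne_j\wedge\Omega^j\xi.
\end{equation*}
So $\xi$ is characteristic precisely when $\tau(\xi):=\xi\wedge T(\xi)$ vanishes.

\begin{lemma}\label{flex}
Let $n\geq3$ and $N\geq4$, and consider a solution jet with $\nabla X\neq0$. If $n=N=4$, assume also that some two-plane contains no characteristic covector. Then the jet is flexible.
\end{lemma}
\begin{proof}
We first show that $\tau\not\equiv0$. Otherwise, exactness of the Koszul complex gives $T(\xi)=\xi\wedge\alpha$ for a fixed $\alpha\in\R^N$. Now $T(e_i)_{ja}=\Omega^j_{ai}-\Omega^a_{ji}$ for $i,j\leq n$, where $\Omega^a=0$ if $a>n$. Summing over $i=j$ and using $\dv X=0$ we get $\alpha=0$, so $T=0$. It follows that $\Omega^j_{ai}=0$ for $a>n$. For $a\leq n$ the same holds, because $\Omega^j_{ai}$ is symmetric in $j,a$ and skew in $a,i$. This contradicts $\nabla X\neq0$. Hence non-characteristic covectors are dense.

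If the jet is not flexible, there is a symmetric $\sigma\neq0$ with $\tr\sigma\leq0$ and $\tr(\sigma Q(w))\geq0$ for all waves. Let $\sigma_1\leq\dots\leq\sigma_n$ be its eigenvalues, so that $\sigma_1<0$. For non-characteristic $\xi$, the quadratic form $w\mapsto\tr(\sigma Q(w))$ is non-negative on a hyperplane of $\fp(\xi)$. Thus it has at most one negative eigenvalue on $\fp(\xi)$, and by density this holds for all $\xi\neq0$. Take for $\xi$ an eigenvector of $\sigma_n$. The form is then diagonal, with entries
\begin{equation*}
\sigma_i+\sigma_j\quad(i<j<n),\qquad\qquad\sigma_i\quad(i<n,\text{ each $N-n$ times}).
\end{equation*}
If $N>n$ we get $\sigma_1+\sigma_2\geq0$, hence $\sigma_3>0$. If $N=n\geq5$ we get $\sigma_1+\sigma_3\geq0$, hence $\sigma_2+\sigma_4\geq0$ and $\sigma_5>0$. In both cases $\tr\sigma>0$, a contradiction.

Let $n=N=4$. The zero set of the quadratic map $\tau$ has dimension at most two. Otherwise its components would have a non-constant real common factor. A linear factor is excluded by our assumption, and if $\tau(\xi)=q(\xi)\Theta$ with $\Theta$ constant, then $\xi\wedge\tau(\xi)=0$ forces $\Theta=0$. Consequently the two-planes orthogonal to some characteristic covector form a set of dimension at most $1+2$ in the four-dimensional Grassmannian. Since $\sigma_1+\sigma_2<0$, we can choose a plane $\Pi$ outside this set on which $\sigma$ has negative trace. Let $w$ be the infinitesimal rotation of $\Pi$. The linear function $\xi\mapsto\ell_\xi(w)$ vanishes at some $0\neq\xi\in\Pi^\perp$. Then $(\xi,w)$ is a wave with $\tr(\sigma Q(w))<0$, again a contradiction.
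\end{proof}

\subsection*{The linearized equation at high frequency.}
We write $\|\cdot\|_k$ for the $C^k$ norm. For $\mu\geq1$, the notation $f=O_\mu(s)$ means that $\|f\|_k\leq C_ks\mu^k$ for all $k\geq0$. A function $\phi$ on an open set is a \textit{good phase} for $X$ if $\xi=d\phi$ and all its derivatives are bounded, while $|\xi|$ and the norm of $\ell_\xi|_{\fp(\xi)}$ are bounded away from zero. The constants below depend on these bounds, but not on $\mu$ or $\nu$. The key point is that each order of the expansion costs only one derivative.

\begin{lemma}\label{wkb}
Suppose that $Q(X)\geq\frac12$, that $X$ and $\nabla X$ are $O_\mu(1)$, and that $\phi$ is a good phase. Let $\nu\geq\mu$ and fix $L\geq1$. Let $w$ be a tuple such that $(d\phi,w)$ is a wave at each point, and let $b$ be a complex symmetric tensor, both $O_\mu(s)$ and compactly supported in the domain of $\phi$. Then there is a complex potential $\beta=O_\mu(s/\nu)$, given by a linear differential operator in $(w,b)$, such that $\dv(e^{i\nu\phi}\beta)=e^{i\nu\phi}\hat w$ with
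\begin{equation*}
\hat w=O_\mu(s),\qquad Q(X,\hat w)=(i\nu)^{-1}b+O_\mu\big(s(\mu/\nu)^L\big).
\end{equation*}
If $b=0$, then $\hat w=w+O_\mu(s\mu/\nu)$.
\end{lemma}
\begin{proof}
Put $\xi=d\phi$ and $u=\xi(X)$. The algebraic system
\begin{equation*}
\xi(z)=v,\qquad Q(X,z)=b',\qquad\ell_\xi(z)=c
\end{equation*}
has a solution $z$ if and only if $b'(\xi,\xi)=2\langle u,v\rangle$. Indeed, choose bases in which $X=p$ and $\xi=dx^1$. The first two equations prescribe the first row of $z$ and the symmetric part of its $n\times n$ block, and these data overlap in one entry. The third is arranged by adding an element of $\fp(\xi)$. The solution of least norm is linear in $(v,b',c)$, with coefficients that are smooth in $(X,\nabla X,\xi)$ and hence $O_\mu(1)$.

Set $b_1=b$, $b_k=0$ for $k\neq1$, and $w_{-1}=0$. For $k\geq0$ we solve successively
\begin{equation}\label{rec}
\xi(w_k)=-\dv w_{k-1},\qquad Q(X,w_k)=b_k,\qquad\ell_\xi(w_k)=c_k,
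\end{equation}
where
\begin{equation*}
c_k=\tfrac12b_{k+1}(\xi,\xi)+\dv(b_k\xi)-\tfrac12\langle\nabla\xi,b_k\rangle+\tfrac12\dv\dv b_{k-1}-\dv\sum_a\nabla_{w_{k-1,a}}X_a.
\end{equation*}
We take the solution of least norm, except that for $k=0$ we add $w$ to it. The system is clearly solvable for $k=0$. Suppose that it has been solved up to $k$. Contracting its second equation with $\xi$ gives
\begin{equation}\label{contract}
\sum_au_aw_{k,a}=b_k\xi+\sum_a(\dv w_{k-1,a})X_a.
\end{equation}
The divergence of the left side is $\langle u,\dv w_k\rangle+\frac12\langle\nabla\xi,b_k\rangle+\ell_\xi(w_k)$. For the right side we use the first identity in (\ref{skew}), which shows that for any tuple $z$
\begin{equation*}
\dv\sum_a(\dv z_a)X_a=\tfrac12\dv\dv Q(X,z)-\dv\sum_a\nabla_{z_a}X_a.
\end{equation*}
By the choice of $c_k$, the divergence of (\ref{contract}) therefore reads $\langle u,\dv w_k\rangle=-\frac12b_{k+1}(\xi,\xi)$. This is the solvability condition at step $k+1$. Only one derivative of $w_{k-1}$ enters (\ref{rec}), so $w_k=O_\mu(s\mu^k)$ by induction.

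Next let $\beta_k=0$ and $v_k=0$ for $k<0$, and set $v_k=w_k-\dv\beta_{k-1}$ and $\beta_k=B_\xi(v_k)$ for $k\geq0$. By induction and (\ref{skew}),
\begin{equation*}
\xi(v_k)=-\dv w_{k-1}+\dv v_{k-1}=-\dv\dv\beta_{k-2}=0,
\end{equation*}
so that $\beta_k\xi=v_k$ and $\beta_k=O_\mu(s\mu^k)$. The potential $\beta=\sum_{k=0}^L(i\nu)^{-k-1}\beta_k$ gives
\begin{equation*}
\hat w=\sum_{k=0}^L(i\nu)^{-k}w_k+(i\nu)^{-L-1}\dv\beta_L,
\end{equation*}
and all the claims follow.
\end{proof}

\subsection*{The smooth iteration.}
We now correct approximate solutions with flexible jets. The statement must be uniform in the manifold, because it will be applied to large multiples of the given metric.

\begin{prop}\label{exact}
Let $\K$ be a compact set of flexible solution jets, and let $A_0,A_1,\dots$ be constants. There are $\eta_0,C>0$ with the following property. Let $M$ be a closed manifold with injectivity radius at least $1$ and $\|\mathrm{Rm}\|_k\leq A_k$ for all $k$. Let $X^0$ be a divergence-free tuple with $\|X^0\|_k\leq A_k$ for all $k$, whose jets lie within $\eta_0$ of $\K$. If $|Q(X^0)-I|\leq\eta\leq\eta_0$, then there is a smooth divergence-free Parseval frame $X$ with $|X-X^0|\leq C\eta^{1/3}$.
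\end{prop}
\begin{proof}
All constants may depend on $\K$ and the $A_k$, but not otherwise on $M$ or $X^0$.

\textit{Step 1: decomposition into waves.} If $\eta_0$ is small, there are $\rho>0$, balls $D_j$ of bounded overlap, functions $\phi_j$ on $D_j$, and tuples $w_j(x,\mathsf{j},h)$ compactly supported in $x\in D_j$, as follows. The $w_j$ are defined for jets $\mathsf{j}$ within $\rho$ of that of $X^0$ at $x$ and for symmetric $h$ with $|h-I|\leq\rho$, and they are smooth with bounded derivatives of each order. Moreover:
\begin{enumerate}
\item[(i)] $(d\phi_j,w_j)$ is a wave for $\mathsf{j}$, and $\sum_jQ(w_j)=h$;
\item[(ii)] for each tuple with such jets, $\phi_j$ is a good phase on $D_j$, and $\phi_j\pm\phi_l$ is a good phase on $D_j\cap D_l$ for $j\neq l$, with uniform bounds.
\end{enumerate}
Indeed, for a flexible jet choose finitely many waves $(\xi_i,w_i)$ such that the $Q(w_i)$ span the symmetric tensors and add up to $I$. Near a non-characteristic covector, the space $\fp(\xi)\cap\ker\ell_\xi$ depends smoothly on $\xi$ and on the jet. So for all nearby jets, covectors and $h$, we can project the $w_i$ to these spaces and rescale them by smooth positive factors to obtain $\sum Q(w_i)=h$. Finitely many such choices serve for a neighborhood of $\K$.

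Now cover $M$, with bounded overlap, by balls of a fixed small radius, on each of which the jet of $X^0$ is almost constant in normal coordinates. Use linear phases in these coordinates, listing a ball once for each of its waves, and multiply the $w_i$ by a partition of unity $\sum\chi^2=1$. This gives (i). Finally color the indices by a bounded set of integers $c(j)$, so that distinct indices whose balls meet have distinct colors, and multiply $\phi_j$ by $R^{c(j)}$. For a large constant $R$, the direction of $d\phi_j\pm d\phi_l$ is close to that of its dominant term, which gives (ii).

\textit{Step 2: the inductive statement.} We may assume that the jets in Step 1 have $Q\geq\frac12$. Fix $\rho'>0$ such that $\|\beta\|_2\leq2\rho'$ keeps the jets of $X^0+\dv\beta$ within $\rho$ of those of $X^0$. We claim that for each integer $m\geq1300$ there is $\eta(m)>0$ with the following property. Suppose that $\eta\leq\eta(m)$, that $t\in[1,2]$ is a constant, and that $\beta$ is a potential with $\|\beta\|_2\leq\rho'$ and
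\begin{equation}\label{state}
\|\beta\|_m\leq\eta^{-10},\qquad|Q(X^0+\dv\beta)-tI|\leq\eta.
\end{equation}
Then there is a potential $\beta'$ which satisfies (\ref{state}) with $(m+1,\ \eta^{7/5},\ t+\eta^{0.98})$ in place of $(m,\eta,t)$, and such that
\begin{equation}\label{increment}
\|\beta'-\beta\|_k\leq\eta^{1/3}\qquad\text{for }k\leq m/100.
\end{equation}

This claim implies the proposition. Start from $\beta=0$, $t=1$, $m=1300$ and iterate, raising $m$ by one whenever the new $\eta$ is at most $\eta(m+1)$, and keeping it otherwise. For small $\eta_0$ the conditions $\|\beta\|_2\leq\rho'$ and $t\leq2$ persist. As $\eta\to0$ we have $m\to\infty$, so by (\ref{increment}) the potentials converge in every $C^k$. With $\beta_\infty$ and $t_\infty$ the limits, take $X=t_\infty^{-1/2}(X^0+\dv\beta_\infty)$.

To prove the claim, we let constants depend also on $m$, and put
\begin{equation*}
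\mu=\eta^{-12/m},\qquad\nu=\eta^{-13/m},\qquad\delta=\eta^{0.98},\qquad L=m+13.
\end{equation*}
Note that $\nu\leq\eta^{-0.01}$ and $\nu(\mu/\nu)^L=\eta$.

\textit{Step 3: smoothing.} Convolve $\beta$ in normal coordinates at scale $\mu^{-1}$, using a partition of unity and a kernel whose moments of orders $1,\dots,m$ vanish. The result $\tilde\beta$ satisfies
\begin{equation}\label{smoothing}
\|\tilde\beta-\beta\|_k\leq C\mu^{k-m}\|\beta\|_m\leq C\mu^k\eta^2\quad(k\leq m),\qquad\|\tilde\beta\|_{k+2}\leq C_k\mu^k\quad(k\geq0).
\end{equation}
Hence Step 1 and Lemma \ref{wkb} apply to $\tilde X=X^0+\dv\tilde\beta$. The error $e=tI-Q(\tilde X)$ is $O_\mu(1)$ and has $|e|\leq C\eta$. Interpolating $\|e\|_k$ between $\|e\|_0$ and $\|e\|_{100k}$ gives $e=O_\mu(\eta^{0.99})$. Therefore
\begin{equation*}
(t+\delta)I-Q(\tilde X)=\delta h_0,\qquad h_0=I+O_\mu(\eta^{0.01}).
\end{equation*}

\textit{Step 4: the amplitudes.} This step follows the idea of \cite{Kal}. For $h=O_\mu(1)$ with $|h-I|\leq\rho$, apply Lemma \ref{wkb} to $\phi_j$, with $b=0$ and with the wave $w_j$ associated to $h$ and to the jet of $\tilde X$. Call the result $\hat w_j(h)$, and define $\mathcal{R}(h)$ by
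\begin{equation*}
\sum_j\Real\Big(\hat w_j(h)\,\overline{\hat w_j(h)}^{\,T}\Big)=h+\mathcal{R}(h).
\end{equation*}
By (i), the chain rule and the linearity in Lemma \ref{wkb}, we have $\mathcal{R}(h)=O_\mu(\mu/\nu)$, and $h-h'=O_\mu(s)$ implies $\mathcal{R}(h)-\mathcal{R}(h')=O_\mu(s\mu/\nu)$. Set $h_{i+1}=h_0-\mathcal{R}(h_i)$ for $i<L$. For small $\eta$ these tensors stay within $\rho$ of $I$, and
\begin{equation*}
h_L+\mathcal{R}(h_L)-h_0=\mathcal{R}(h_L)-\mathcal{R}(h_{L-1})=O_\mu\big((\mu/\nu)^L\big).
\end{equation*}

\textit{Step 5: the correction.} The tuple $V=\sqrt2\Real\sum_je^{i\nu\phi_j}\hat w_j(h_L)$ is bounded, and is the divergence of a potential which is $O_\nu(1)$. In the uniform norm,
\begin{equation*}
Q(\tilde X,V)=O(\eta),\qquad Q(V)=h_0+\sum_\phi\Real(e^{i\nu\phi}b_\phi)+O(\eta).
\end{equation*}
Here $\phi$ runs over the phases $2\phi_j$ and $\phi_j\pm\phi_l$ with $j\neq l$, which are good by (ii), and $b_\phi=O_\mu(1)$ is symmetric and compactly supported in the domain of $\phi$. Apply Lemma \ref{wkb} to each $b_\phi$ with $w=0$, multiply by $-i\nu$, and add the real parts. We obtain a tuple $V'=O_\nu(\nu)$, again the divergence of a potential which is $O_\nu(1)$, such that $Q(V)+Q(\tilde X,V')=h_0+O(\eta)$.

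Let $\beta'$ be the resulting potential of $\tilde X+\sqrt\delta\,V+\delta V'-X^0$. Expanding the square,
\begin{equation*}
|Q(X^0+\dv\beta')-(t+\delta)I|\leq C\big(\sqrt\delta\,\eta+\delta^{3/2}\nu+\delta^2\nu^2\big)\leq C\eta^{1.46}.
\end{equation*}
Since $\beta'-\tilde\beta=O_\nu(\eta^{0.49})$, the estimates (\ref{smoothing}) give
\begin{equation*}
\|\beta'\|_{m+1}\leq C\nu^{m+1}\leq C\eta^{-13.01},\qquad\|\beta'-\beta\|_k\leq C\eta^{0.36}\quad(k\leq m/100).
\end{equation*}
For small $\eta$ these three bounds are at most $\eta^{7/5}$, $\eta^{-14}$ and $\eta^{1/3}$ respectively. This proves the claim.
\end{proof}

\subsection*{Oscillations with flexible jets.}
Lemma \ref{nash} gives no control on derivatives. We regain it by superposing a last, much faster oscillation, which is active at every point and so dictates the jets. Its shape must stay in a compact family while its accuracy improves. A function on a closed manifold has critical points, so we use two phases.

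Fix a Parseval frame $F$, not necessarily divergence-free. It identifies $TM$ with a subbundle of $M\times\R^N$, and $F$ becomes the orthogonal projection.

\begin{lemma}\label{profile}
In the flexible range, for each $\eps>0$ there are a compact set $\K$ of flexible solution jets and constants $A_j$ with the following property. For every $\eta>0$ there are an open cover $M=U_1\cup U_2$, functions $\phi_i$ on $U_i$ with $|d\phi_i|\leq A_1$, and a map
\begin{equation*}
\gamma:M\times T^2\to\mathrm{SO}(N),\qquad\gamma(x,\theta)=\sum_k\gamma_k(x)e^{ik\cdot\theta},
\end{equation*}
independent of $\theta_i$ off a compact subset of $U_i$, such that:
\begin{enumerate}
\item[(a)] $|\gamma-I|\leq\eps$, and $|\partial_\theta^j\gamma|\leq A_j$ for all $j$;
\item[(b)] for $k\neq0$ the covector $\xi_k=k\cdot d\phi$ is non-zero on the support of $\gamma_k$, and
\begin{equation*}
\sum_{k\neq0}|k|\,\frac{|\xi_k(F\gamma_k)|}{|\xi_k|}\leq\eta;
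\end{equation*}
\item[(c)] all the jets $\big(F\gamma,\ \sum_id\phi_i\otimes F\partial_{\theta_i}\gamma\big)$ lie within $\eta$ of $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use an amplitude $s>0$, which is small but independent of $\eta$, and a parameter $t>0$, which is chosen last.

\textit{Case 1: $N=n\geq4$, or $(n,N)=(3,4)$.} There are orthonormal sections $f_1,\dots,f_N$ of $M\times\R^N$ whose first $n$ are tangent. For $n=3$ this holds because $M$ is parallelizable and the line bundle $TM^\perp$ is orientable. Triangulate $M$ so finely that near each top simplex there is a function with gradient $t$-close to $f_2$. Let $\Sigma$ be the $(n-1)$-skeleton.

The holonomic approximation theorem \cite[Theorem 3.1.1]{EM} says that a section of a jet bundle can be uniformly approximated by a holonomic one near the image of a polyhedron of positive codimension under a suitable, arbitrarily $C^0$-small, diffeomorphism. It gives such a diffeomorphism $\Phi$ and a function $\phi_1$, on a neighborhood $U_1$ of $\Phi(\Sigma)$, with gradient $t$-close to $f_1$. The set $U_2=M\setminus\Phi(\Sigma)$ is a disjoint union of open cells, each close to a simplex. So it carries a function $\phi_2$ with gradient $t$-close to $f_2$.

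Choose $\chi_1^2+\chi_2^2=1$ subordinate to this cover and put $s_i=s\chi_i$. Writing $R_{ij}(\alpha)=\exp(\alpha f_i\wedge f_j)$, we define
\begin{equation*}
\gamma=R_{34}(s_1\sin\theta_1+s_2\sin\theta_2)\,R_{23}(s_1\cos\theta_1)\,R_{14}(s_2\cos\theta_2).
\end{equation*}
Property (a) is clear. The row $f_1^T\gamma$ is independent of $\theta_1$, and the row $f_2^T\gamma$ is independent of $\theta_2$. Hence $(k_1f_1+k_2f_2)^T\gamma_k=0$, and the sum in (b) is $O(t)$.

Replacing $d\phi_i$ by $f_i$ changes the jets in (c) by $O(t)$ and turns them into solution jets. These belong to a compact family $\K$, parametrized by $\theta$ and by the circle $s_1^2+s_2^2=s^2$. Let $f_3',f_4'$ be the images of $f_3,f_4$ under the first factor of $\gamma$. The only non-zero matrices $\Omega^j$ of such a jet are among
\begin{align*}
\Omega^1&=(\partial_{\theta_1}\gamma)\gamma^{-1}=b_1\,f_3'\wedge f_4'+c_1\,f_2\wedge f_3',\\
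\Omega^2&=(\partial_{\theta_2}\gamma)\gamma^{-1}=b_2\,f_3'\wedge f_4'+c_2\,f_1\wedge f_4',
\end{align*}
where $(b_i,c_i)=s_i(\cos\theta_i,-\sin\theta_i)$. They do not both vanish and $N\leq n+1$, so $\nabla X\neq0$.

It remains to check the extra hypothesis of Lemma \ref{flex} when $n=4$. For $\xi$ in the plane $\langle f_2,f_3'\rangle$ we have $\tau(\xi)=-c_1|\xi|^2f_1\wedge f_2\wedge f_3'$ modulo $f_4'$, so this plane works if $c_1\neq0$. Likewise $\langle f_1,f_4'\rangle$ works if $c_2\neq0$. If $c_1=c_2=0$, the plane $\langle f_3',f_4'\rangle$ works, since on it $\tau(\xi)=-|\xi|^2(b_1f_1+b_2f_2)\wedge f_3'\wedge f_4'$.

\textit{Case 2: $N>n\geq4$.} Let $\phi_1$ be a Morse function. After rescaling it, its critical points are the centers of disjoint coordinate balls $D=\{|x|\leq3\}$ on which
\begin{equation*}
\phi_1=\mathrm{const}\pm x_1^2+q(x'),\qquad x=(x_1,x'),
\end{equation*}
with $q$ a non-degenerate quadratic form. Let $U_1$ be the complement of the balls $\{|x|\leq1\}$ and $U_2$ the union of the balls $\{|x|<2\}$, and fix $\chi_1^2+\chi_2^2=1$ subordinate to this cover. Put $\phi_2=\psi(x_1)$, where $\psi'>0$ everywhere and $\psi'=2\sqrt2|x_1|$ for $|x_1|\geq\frac12$. Then $\xi_k\neq0$ on the shells $\{1\leq|x|\leq2\}$ for all $k\neq0$. Off the axis $x'=0$ this holds because $d\phi_1$ and $d\phi_2$ are independent, and on the axis because $\sqrt2$ is irrational.

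Consider the bundle $\fP=\Lambda^2TM\oplus(TM\wedge TM^\perp)\subset M\times\mathfrak{so}(N)$, on which $\Xi\mapsto F\Xi$ is injective. The subspace $\fP(\xi)$ annihilating a non-zero covector $\xi$ has dimension
\begin{equation*}
r=\binom{n-1}{2}+(n-1)(N-n)\geq\binom n2\geq n+2.
\end{equation*}
We construct three sections $\Xi_1,\Xi_2,\Xi_3$ of $\fP$. On $D\cap\{|x'|\geq t\}$ let $H=\ker dx_1\cap\ker dq$, and add to $H$ a trivial line subbundle of $TM^\perp|_D$. The sum is isomorphic to $\ker dx_1$, so it is trivial of rank $n-1\geq3$. Its second exterior power therefore has three orthonormal sections $\Xi_i$, and they annihilate both $d\phi_1$ and $d\phi_2$.

The Stiefel manifold $V_3(\R^r)$ is $(n-2)$-connected, so the $\Xi_i$ extend across the tube $\{|x'|\leq t\}$ as orthonormal sections of $\fP(dx_1)$. On $\{1\leq|x|\leq3\}$ they annihilate $d\phi_1$ up to $O(t)$. By a change of size $O(t)$ in $\{2<|x|\leq3\}$, we make them orthonormal sections of $\fP(d\phi_1)$ near $\partial D$. Since $V_2(\R^r)$ is $(n-1)$-connected, $\Xi_1$ and $\Xi_2$ extend as orthonormal sections of $\fP(d\phi_1)$ over the rest of $M$. We cut $\Xi_3$ off to zero in $\{2<|x|<3\}$.

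Let $c_1,c_2:S^1\to\R^3$ be loops with velocities
\begin{equation*}
c_1'=(\cos\theta,\ \sin\theta,\ \cos3\theta),\qquad c_2'=\big(1-\tfrac12\cos3\theta\big)\big(\cos\theta,\ \sin\theta,\ \cos3\theta+\tfrac14\big).
\end{equation*}
They exist because both velocities have mean zero. The vectors $c_1'(\theta_1)$ and $c_2'(\theta_2)$ are always independent: by the first two components they could only be parallel for $\theta_2\in\{\theta_1,\theta_1+\pi\}$, and the third component excludes this. Writing $\Xi(c)=\sum_ic^i\,\Xi_i$ for $c\in\R^3$, we define
\begin{equation*}
\gamma=\exp\Big(s\,\Xi\big(\chi_1c_1(\theta_1)+\chi_2c_2(\theta_2)\big)\Big).
\end{equation*}

Property (a) holds uniformly in $t$, so the $\gamma_k$ decay rapidly in $k$, uniformly in $t$. Fix $k\neq0$. In the part of a shell lying in the tube, $\xi_k$ makes an angle at most $C_kt$ with $\pm dx_1$. It follows that the $\Xi_i$ annihilate $\xi_k/|\xi_k|$ up to $C_kt$ on the whole support of $\gamma_k$. Hence each term in (b) tends to zero uniformly with $t$, and so does their sum.

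The jets in (c) are bounded, satisfy the Parseval condition to first order, and have divergence $O(t)$. Their derivative part is
\begin{equation*}
s\sum_i\chi_i\,d\phi_i\otimes F\,\Xi(c_i')+O(s^2).
\end{equation*}
For small $s$ its norm is at least $cs$, with $c>0$ independent of $t$. On $U_2$ this follows from the independence of $c_1'$ and $c_2'$, and elsewhere from the first two components of $c_1'$. So as $t\to0$ these jets approach the compact set $\K$ of solution jets with $cs\leq|\nabla X|\leq C$. These are flexible by Lemma \ref{flex}, since $N\geq5$.
\end{proof}

\subsection*{Proof of the main results.}
Everything follows from the next statement.

\begin{prop}\label{close}
In the flexible range there are $\eps_0,C>0$ such that every divergence-free tuple $X$ with $|Q(X)-I|\leq\eps\leq\eps_0$ lies within uniform distance $C\sqrt\eps$ of a smooth divergence-free Parseval frame.
\end{prop}
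\begin{proof}
Apply Lemma \ref{profile} to $F=Q(X)^{-1/2}X$ and $\eps$. This fixes $\K$, and gives $\phi$ and $\gamma$ for each $\eta\in(0,\eps)$. The tensor $G=Q(F\gamma_0)$ is $I+O(\eps)$. By Lemma \ref{nash} there is a divergence-free tuple $E$ with $|E-X|\leq C\sqrt\eps$ and $|Q(E)-G|\leq\eta$.

The Parseval frames $G^{-1/2}F\gamma_0$ and $Q(E)^{-1/2}E$ are $C\sqrt\eps$-close. So the second is obtained from the first by right multiplication by a smooth $Y:M\to\mathrm{SO}(N)$ with $|Y-I|\leq C\sqrt\eps$; take $Y$ to be the exponential of the unique small solution orthogonal to the stabilizer. It follows that
\begin{equation*}
E=F\gamma_0Y+O(\eta).
\end{equation*}
Project each Fourier coefficient $F\gamma_kY$, $k\neq0$, orthogonally onto $\ker\xi_k$, and let $w$ be a sufficiently long partial sum of the resulting series. By (a) and (b), the tuple $E+w$ agrees with $F\gamma Y$ up to $O(\eta)$, together with its first $\theta$-derivatives. Its $\theta$-derivatives of each order are bounded independently of $\eta$.

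Let $X^\lambda$ be the sum of $E$ and the corrugation (\ref{corr}) of $w$, and regard $\lambda^{-1}X^\lambda$ as a divergence-free tuple on $(M,\lambda^2g)$. The norm of its $k$-th covariant derivative there is $\lambda^{-k}|\nabla^kX^\lambda|_g$. As $\lambda\to\infty$ with $\eta$ fixed, only the terms in which all derivatives fall on the variable $\theta=\lambda\phi$ survive. Hence, for large $\lambda$, this tuple is Parseval up to $O(\eta)$ and its jets are within $O(\eta)$ of $\K$ by (c). Moreover the upper limit of its $C^k$ norm as $\lambda\to\infty$ is less than a constant $A_k'$ independent of $\eta$.

Take $\eta=1/i$, and choose $\lambda_i\geq i$ so large that the first two properties hold and the $C^k$ norm is at most $A_k'$ for all $k\leq i$. For each $k$, the $C^k$ norms of the resulting tuples and of the curvatures of $\lambda_i^2g$ are then bounded independently of $i$, and the injectivity radii tend to infinity. Proposition \ref{exact} therefore applies for large $i$. Scaling back to $g$, we obtain a smooth divergence-free Parseval frame whose distance from $X^{\lambda_i}$ tends to zero with $1/i$. Finally $|X^{\lambda_i}-X|\leq C\sqrt\eps$ for large $i$.
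\end{proof}

To prove Theorem \ref{parseval}, first make the given tuple $X$ divergence-free by Theorem \ref{gromov}. Subdivide the segment from $Q(X)$ to $I$ finely, and apply Lemma \ref{nash} with $G$ equal to each division point in turn. We reach a divergence-free tuple with $Q$ arbitrarily close to $I$, to which Proposition \ref{close} applies. Each of these moves is so small that the linear homotopy consists of spanning tuples. Theorem \ref{main} is the case $N=n$.

On a three-manifold, the first part of this argument deforms any framing to a divergence-free one with $Q$ arbitrarily close to $I$. Appending $X_4=0$ before using Proposition \ref{close} gives the refinement stated after Theorem \ref{parseval}.

For the first half of Theorem \ref{approx}, smooth the given frame by the heat flow of the Hodge Laplacian for a short time. This preserves the divergence condition and changes the frame uniformly little, so Proposition \ref{close} applies.

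\subsection*{Rigidity for three vector fields in dimension three.}
It remains to prove the second half of Theorem \ref{approx}. We view an oriented orthonormal framing of the flat torus as a map $X:T^3\to\mathrm{SO}(3)$.

\begin{lemma}\label{rigid}
If $X$ is smooth, divergence-free and not surjective, then its mean value over $T^3$ is a matrix of operator norm one.
\end{lemma}
\begin{proof}
Write $\partial_iX_a=A_i\times X_a$. The fields $X_a$ are divergence-free exactly when the matrix $A$ with columns $A_i$ is symmetric. Commuting derivatives gives
\begin{equation}\label{mc}
\partial_iA_j-\partial_jA_i=A_i\times A_j.
\end{equation}
Take the $k$-th component and sum over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. The left side cancels, so the second elementary symmetric function of the eigenvalues of $A$ vanishes. This is the flat case of an identity in \cite[Remark 3]{Bry}. In particular $A$ never has rank two, and $dX$ has rank at most one at every critical point.

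By the Sard--Federer theorem \cite[3.4.3]{Fed}, the closed set of critical values then has Hausdorff dimension at most one, so its complement is connected. The image of $X$ meets this complement in a proper subset which is open and closed, hence empty. Therefore $A$ has rank at most one everywhere, and both sides of (\ref{mc}) vanish.

These are the Gauss and Codazzi equations, so $A$ is the second fundamental form of an isometric immersion $\R^3\to\R^4$. By the theorem of Hartman and Nirenberg \cite{HN}, such an immersion is a cylinder over a plane curve. Thus all the $A_i$ are multiples of one constant unit vector $v$, and the unit vector $X^Tv$ is constant. The lemma follows.
\end{proof}

Apply Lemma \ref{nash} with $G=I$ to the constant tuple $\sqrt{1-\eps}\,I$, for a small $\eps>0$. The limit is a continuous orthonormal framing, divergence-free in the sense of distributions, which is uniformly close to $I$ and has mean $sI$ with $0\leq s<1$. Any framing sufficiently close to it is not surjective and has mean of norm less than one. By Lemma \ref{rigid}, no such framing is smooth, orthonormal and divergence-free. This completes the proof of Theorem \ref{approx}.

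\begin{remark}
The volume in Theorems \ref{main} and \ref{parseval} can be prescribed independently of the metric. If $X$ is a divergence-free Parseval frame for $f^2g$, then $fX$ is a Parseval frame for $g$ which preserves $f^{n-1}d\mathrm{vol}_g$.
\end{remark}

\begin{remark}
For $n=N=3$ the space $\fp(\xi)$ is a line, so there are no non-zero waves and no jet is flexible. Together with Lemma \ref{rigid}, this shows that Bryant's question cannot be answered by approximation of the kind used here. It would be interesting to know whether some closed orientable Riemannian three-manifold really needs the fourth square.
\end{remark}

\end{document}
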